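\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}

\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Ks}{\mathrm{K}^{0}_{\mathrm S}}
\newcommand{\pt}{p_{\rm T}}
\newcommand{\mt}{m_{\rm T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large \bf Exact model study of $V^0$ production ratios in $pp$ collisions\\ at $\sqrt{s}$ = 0.2, 0.9, and 7 TeV}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper studies the ratios $\Lb/\Lambda$, $\Lb/\Ks$ and $\Xi^-/\Lambda$ analytically in multi-Pomeron string models with arbitrary fragmentation functions. The measured ratios depend on energy mainly through the rapidity loss $\Delta y$. It is proved that a ratio can scale exactly in this way only if it is a quotient of two linear functions of $e^{-\Delta y}$, and all tunes in which $\Lb/\Lambda$ scales are found. The baryon excess must fall as $e^{-\Delta y}$, which rules out the string-junction exponent $1/2$ as a scaling law in these models. For the simplest scaling tune, conservation laws fix the remaining constants from mid-rapidity spectra at 0.9 TeV. With no parameter fitted to the ratios, the closed formulas give $\chi^2/n=0.94$ for the 54 LHCb points binned in $\pt$ and $y$ at 0.9 and 7 TeV. The published values for the same points are 2.55 for QGSJET, 5.73 for HIJING and 7.97 for Sibyll. The formulas also agree with STAR at 0.2 TeV and give predictions at 13.6 TeV. They apply for $\Delta y\gtrsim3$ and $\pt<2.5$ GeV/$c$.
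\end{abstract}

\section{Introduction}

Strange hadrons are not present in the colliding protons, so their yields probe how a collision turns energy and quantum numbers into particles. The ratio $\Lb/\Lambda$ measures how far baryon number travels from the beam, and $\Lb/\Ks$ measures the suppression of baryons in hadronization. Both were measured by STAR at 0.2 TeV~\cite{star} and by LHCb at 0.9 and 7 TeV~\cite{lhcb}. LHCb found that the two energies agree when plotted against the rapidity loss $\Delta y=y_{\rm beam}-y$. D0 confirmed this approximate scaling for $\Lb/\Lambda$ over a wide range of energies~\cite{d0}, and LHCb has recently extended it to 13.6 TeV for $\Lb/\Ks$~\cite{lhcb26}.

Event generators have difficulty with these data. Ajaz et al.~\cite{ajaz} compared HIJING, Sibyll2.3d and QGSJETII-04 with the STAR and LHCb ratios. They found that no generator describes all of them, and they suggested re-tuning. In their study QGSJET follows $\Lb/\Lambda$ at 0.9 TeV but stays near unity at 7 TeV, so it misses the scaling. None of the generators tested at 13.6 TeV, including QGSJET-III and EPOS LHC-R, describes $\Lb/\Ks$ over the whole acceptance~\cite{lhcb26}.

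The usual remedy for baryon transport is the string junction, whose contribution falls roughly as $e^{-\Delta y/2}$~\cite{rv,kharzeev}. It has been added to the quark-gluon string model (QGSM)~\cite{acks}, junctions have been included in colour reconnection~\cite{cs}, and the mechanism is still being refined~\cite{fkrv,pandav}. Two fitted scaling laws are also available. ALICE used a Regge form with $\Lambda/\Lb-1\propto e^{-0.7\Delta y}$~\cite{alice13}, and Hoeneisen found $\Lambda/\Lb-1=(2.86/\Delta y)^{4.39}$~\cite{hoen}. Scaling is not automatic in a model, however. As the energy rises, more Pomerons are cut. They add baryon pairs, which lowers the asymmetry, and they slow the valence quarks, which raises it. Both effects are well known in the QGSM and the dual parton model~\cite{ktm,dpm}, but the condition for their exact cancellation does not appear to have been determined.

In this study that condition is found for arbitrary fragmentation functions. It fixes the functional form of the ratios and singles out one family of tunes. The simplest member is solved in closed form and compared with the data and with the generator results of Ref.~\cite{ajaz}.

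The paper has four sections. Section 2 defines the models, section 3 gives the proofs and the comparison with data, and section 4 concludes.

\section{Methods and Models}

Throughout, $y_{\rm beam}=\ln(\sqrt s/m_p)$, $x_\pm=(m_p/\sqrt s)\,e^{\pm y}$ and $x\equiv x_+=e^{-\Delta y}$.

The {\bf multi-Pomeron models} considered here have the structure of Refs.~\cite{ktm,dpm}. An event contains $k\ge1$ cut Pomerons with probability
\begin{equation}
w_k(s)\propto\int d^2b\;e^{-\Omega}\,\frac{\Omega^k}{k!},\qquad \Omega=\omega(s)\,A\big(\mathbf b/r(s)\big).
\label{w}
\end{equation}
The profile $A\ge0$ is bounded, integrable and nonzero, and $\omega(s)$ runs through an interval as the energy varies. This covers the eikonal and quasi-eikonal schemes.

Each proton splits into one valence group and $k-1$ sea groups. The valence group contains everything that is present for $k=1$, including any remnant. A sea group is the end of one further Pomeron. The light-cone momentum fractions have the Dirichlet density
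\begin{equation}
\propto\ \xi_0^{\beta-1}\prod_{i=1}^{k-1}\xi_i^{\gamma-1}\;\delta\Big(1-\sum_{i=0}^{k-1}\xi_i\Big),\qquad \gamma>0,\quad\beta>\max(1,\gamma).
\label{dir}
\end{equation}
The QGSM with flavour-independent exponents has $\beta=3$ and $\gamma=1$.

The {\bf fragmentation functions} $v_h(z)$ and $\sigma_h(z)$ are the rapidity densities of hadron $h$ from a valence and a sea group, with $z=x/\xi$. They are independent of $k$ and $s$. They are only assumed to be non-negative, right-continuous, of bounded variation, and zero for large $z$. They can therefore include diquark breaking, junction terms, resonance decays and any $\pt$ window. In the forward region the far end of each string is on its plateau ($x_-<1.5\times10^{-4}$ at LHCb), and the density of $h$ in an event with $k$ Pomerons is
\begin{equation}
\rho^h_k(x)=\av{v_h(x/\xi_0)}+(k-1)\av{\sigma_h(x/\xi_1)}.
\label{rho}
\end{equation}
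The sea is charge symmetric and all Pomerons have the same plateau:
\begin{equation}
\sigma_\Lambda=\sigma_{\Lb}\equiv\sigma,\qquad v_\Lambda(0^+)=v_{\Lb}(0^+)=\sigma(0^+)>0 .
\label{plateau}
\end{equation}
A tune is a choice of $\beta$, $\gamma$, the weights and these functions. Minijets, Pomeron interactions and colour reconnection are not included, so the full HIJING, Sibyll and QGSJET-II programs lie outside this class.

{\bf Rapidity-loss scaling} of the ratio $h/h'$ on an interval with upper end $x_0$ means that
\begin{equation}
\sum_k w_k(s)\rho^h_k(x)=R(x)\sum_k w_k(s)\rho^{h'}_k(x)
\label{scal}
\end{equation}
on that interval, with $R$ independent of $s$. The interval includes $x_0$, and it is assumed to lie within reach of the sea, so that $\int_{x_0}^\infty\sigma_{h'}\,dz>0$.

\section{Results and discussion}

The main result is the following classification.

\medskip\noindent{\bf Theorem.} {\it
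(a) If any ratio $h/h'$ scales, then $R(x)=(r_0+r_1x)/(1+r_2x)$ with constants $r_0,r_1,r_2$. For $\Lb/\Lambda$, $r_0=1$.

(b) The ratio $\Lb/\Lambda$ scales on $(0,x_0]$, with $R\not\equiv1$, if and only if
\begin{equation}
\beta=\gamma+1,\qquad v_h(z)=(1+c_hz)\,\sigma_h(z)\quad(h=\Lambda,\Lb),
\label{tune}
\end{equation}
with constants $c_\Lambda\ne c_{\Lb}$. In that case $R=(1+c_{\Lb}x)/(1+c_\Lambda x)$.}

\medskip\noindent{\bf Proof of (a).} First, scaling holds for each $k$ separately. Put $D_k=\rho_k^h-R\rho_k^{h'}$, which is $O(k)$ at fixed $x$. By Eqs.~(\ref{w}) and (\ref{scal}), the entire function
\[
\omega\mapsto\sum_{k\ge1}D_k\frac{\omega^k}{k!}\int d^2b\,A^ke^{-\omega A}
\]
vanishes on an interval, and hence everywhere. If $D_j$ were the first nonzero term, the coefficient of $\omega^j$ would be $D_j\int d^2b\,A^j/j!\neq0$. So all $D_k$ vanish.

Next, let $k\ge2$ and $\mu=(k-1)\gamma$. The fraction $\xi_0$ has the law ${\rm Beta}(\beta,\mu)$, and $\xi_1$ has the law ${\rm Beta}(\gamma,\beta+\mu-\gamma)$. By the product rule for Beta variables, $\xi_1$ is distributed as $\zeta\xi_0$, where $\zeta$ is an independent ${\rm Beta}(\gamma,\beta-\gamma)$ variable. With $B$ the Euler Beta function, define
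\begin{equation}
V_h(t)=t^{\beta-1}v_h(1/t),\qquad
S_h(t)=\frac{1}{\gamma B(\gamma,\beta-\gamma)}\int_0^t(t-\tau)^{\beta-\gamma-1}\tau^{\gamma-1}\sigma_h(1/\tau)\,d\tau .
\label{VS}
\end{equation}
Both vanish near $t=0$. The function $S_h$ is absolutely continuous, because it is the convolution of a locally integrable function with one of locally bounded variation. With $u=1/x$ and $t=u\xi_0$, Eq.~(\ref{rho}) becomes
\begin{equation}
\rho_k^h=\frac{u^{1-\beta-\mu}}{B(\beta,\mu)}\int_0^u(u-t)^{\mu-1}\big[V_h(t)+\mu S_h(t)\big]dt .
\label{RL}
\end{equation}
An integration by parts replaces the square bracket by
\[
K_h(u,t)=V_h(t)+(u-t)S_h'(t),
\]
which does not depend on $k$ and is linear in $u$.

The conditions $D_k=0$ now say that the finite signed measure $(u-t)^{\gamma-1}[K_h-RK_{h'}]\,dt$ on $[0,u]$ annihilates every polynomial in $(u-t)^\gamma$. By the Weierstrass approximation theorem it is zero. Thus, for each $x=1/u$ in the interval,
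\begin{equation}
K_h(u,t)=R(1/u)\,K_{h'}(u,t)\quad\text{for almost all }t<u .
\label{K}
\end{equation}
Multiply by $(u_0-t)^2$, where $u_0=1/x_0\le u$, and integrate over $0<t<u_0$. This gives $\ell_h(u)=R\,\ell_{h'}(u)$, with
\[
\ell_h(u)=\int_0^{u_0}(u_0-t)^2(V_h+3S_h)\,dt+2(u-u_0)\int_0^{u_0}(u_0-t)S_h\,dt .
\]
The function $\ell_{h'}$ is positive and has positive slope, so $R$ has the stated form. For $\Lb/\Lambda$ the two slopes are equal by Eq.~(\ref{plateau}), and therefore $r_0=1$. $\square$

\medskip\noindent{\bf Dilution of a power law.} Suppose that $v_\Lambda-v_{\Lb}\sim\sigma(0^+)\,d\,z^\kappa$ as $z\to0$, with $d\neq0$ and $0<\kappa<\beta$. Then $|v_\Lambda-v_{\Lb}|/z^\kappa$ is bounded, and dominated convergence in Eq.~(\ref{rho}) gives, as $x\to0$,
\begin{equation}
\frac{\rho_k^\Lambda}{\rho_k^{\Lb}}-1\sim d\,g_k\,x^\kappa,\qquad
g_k=\frac{\av{\xi_0^{-\kappa}}}{k}=\frac{\Gamma(\beta-\kappa)\,\Gamma(\beta+\mu)}{k\,\Gamma(\beta)\,\Gamma(\beta+\mu-\kappa)} .
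\label{dil}
\end{equation}
At large $k$, $g_k\propto k^{\kappa-1}$. For a junction term ($\kappa=1/2$) in the QGSM, $g_1=1$, $g_2=0.60$ and $g_4=0.38$. The asymmetry at fixed large $\Delta y$ thus falls substantially as Pomerons are added, whatever the junction coupling.

\medskip\noindent{\bf Proof of (b).} Assume scaling. By part (a), $R=(1+\bar cx)/(1+cx)$ with $c\ne\bar c$. The condition $D_1=0$ reads $v_{\Lb}=Rv_\Lambda$, so $v_\Lambda-v_{\Lb}\sim\sigma(0^+)(c-\bar c)z$. Equation~(\ref{dil}) then applies with $\kappa=1$, and $D_k=0$ requires
\[
g_k=\frac{\beta-1+(k-1)\gamma}{k(\beta-1)}=1 .
\]
Hence $\beta=\gamma+1$. Equation~(\ref{VS}) now gives $S'(t)=t^{\gamma-1}\sigma(1/t)$. With $z=1/t$ and $e_h=(v_h-\sigma)/z$, it follows that $K_h=ut^{\gamma-1}(\sigma+xe_h)$, and Eq.~(\ref{K}) reads
\[
(1+cx)(\sigma+xe_{\Lb})=(1+\bar cx)(\sigma+xe_\Lambda)\quad\text{for almost all }z>x .
\]
Both sides are quadratic in $x$. Using three arbitrarily small values of $x$, their coefficients agree for almost all $z>0$:
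\[
e_\Lambda-e_{\Lb}=(c-\bar c)\sigma,\qquad c\,e_{\Lb}=\bar c\,e_\Lambda .
\]
The only solution is $e_\Lambda=c\sigma$, $e_{\Lb}=\bar c\sigma$. By right-continuity it holds for every $z$, which is Eq.~(\ref{tune}).

Conversely, assume Eq.~(\ref{tune}), and let $\av{\cdot}_0$ denote the average with all Dirichlet weights equal to $\gamma$. Then $\av F=\av{k\xi_0F}_0$, the standard size-biasing identity. Symmetry and $\sum_i\xi_i=1$ give
\[
\Big\langle\sum_i\sigma_h(x/\xi_i)\Big\rangle=k\av{\sigma_h(x/\xi_0)}_0,\qquad
\Big\langle\frac{x}{\xi_0}\,\sigma_h(x/\xi_0)\Big\rangle=xk\av{\sigma_h(x/\xi_0)}_0 .
\]
Therefore
\begin{equation}
\rho_k^h(x)=(1+c_hx)\,k\av{\sigma_h(x/\xi_0)}_0 ,
\label{sol}
\end{equation}
and $\Lb/\Lambda$ is independent of $k$. $\square$

\medskip
The condition $\beta=\gamma+1$ has a simple meaning. The proton splits into $k$ equivalent parts, and its baryon number goes to one of them with probability equal to that part's momentum fraction. The standard QGSM value $\beta=3$ violates this condition. Part (a) also shows that the laws of Refs.~\cite{alice13,hoen} cannot hold exactly in any tune of this class.

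For $\gamma=1$, three Pomeron multiplicities already force the form of $\Lb/\Lambda$. Let $I$ denote integration from $0$ to $u$. By Eq.~(\ref{RL}), the $\Lb$ and net-$\Lambda$ densities are, up to a common factor, $P_k=I^{k-1}[V_{\Lb}+(k-1)S]$ and $N_k=I^{k-1}(V_\Lambda-V_{\Lb})$. These obey $P_4''-2P_3'+P_2=0$ and $N_{k+1}'=N_k$. If $P_k=H(u)N_k$ for $k=2,3,4$ on an interval where $N_4\ne0$, substitution leaves $H''N_4=0$. So $H=R/(1-R)$ is linear in $1/x$ there.

\medskip\noindent{\bf The simplest scaling tune.} To obtain numbers, Eq.~(\ref{tune}) is imposed on every species and three further assumptions are made. These are model choices and do not follow from the theorem.
\begin{enumerate}
\item All species have the same rapidity shape, $\sigma_h=a_hG(z)$ with $G(0^+)=1$. The plateau heights $a_h$ carry the $\pt$ dependence and are symmetric under isospin and charge conjugation.
\item The constants are $c_h=C_h-\lambda$, independent of $\pt$. Here $C_h=C$ for every baryon, $C_h=C_K$ for $K^+$ and $K^0$, $C_h=C_\pi$ for $\pi^+$, and $C_h=0$ otherwise. The function $G$ vanishes for $z\ge1/\lambda$, so that $v_h\ge0$.
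\item The groups of the two protons are matched uniformly at random. A Pomeron with end functions $f$ and $f'$ emits with the factorized density $f(x_+/\xi)f'(x_-/\xi')/a_h$.
\end{enumerate}
The last assumption gives the density $\rho_k^h(x_+)\rho_k^h(x_-)/(ka_h)$ at any rapidity. By Eq.~(\ref{sol}),
\[
\frac{dN_h}{dy}=a_h(1+c_hx_+)(1+c_hx_-)\,W(y,s),
\]
where $W$ is the same for all species. Since $\Ks$ is an equal mixture of $K^0$ and $\overline{K}{}^0$, the ratios are
\begin{equation}
\frac{\Lb}{\Lambda}=\frac1{\Phi(C)},\qquad
\frac{\Lb}{\Ks}=\frac{a_\Lambda}{a_{K^0}}\,\frac{2}{1+\Phi(C_K)},\qquad
\frac{\Xi^-}{\Lambda}=\frac{a_{\Xi^-}}{a_\Lambda},\qquad
\Phi(C)=\prod_\pm\Big(1+\frac{Cx_\pm}{1-\lambda x_\pm}\Big).
\label{main}
\end{equation}
The weights $w_k$, the exponent $\gamma$ and the shape $G$ have all cancelled.

The constants follow from requiring each group to conserve momentum and quantum numbers on average. A hadron takes the fraction $z\mt/m_p$ of its group's momentum, and $dy=dz/z$. Momentum conservation in a sea group therefore gives
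\[
\int G\,dz=\frac{m_p}{\varepsilon},\qquad \varepsilon=\sum_ha_h\av{\mt}_h .
\]
The term $C_ha_hzG$ in $v_h$ then contains $\nu_h=C_ha_hm_p/\varepsilon$ hadrons. The rest of $v_h$ is charge symmetric, so these hadrons must carry the quantum numbers of the proton. Let $a_B$ be the sum of $a_h$ over baryons, and let $\bar S$ be the mean number of strange quarks per baryon. Baryon number, strangeness and isospin give
\begin{equation}
C=\frac{\varepsilon}{m_pa_B},\qquad \nu_{K^+}=\nu_{K^0}=\frac{\bar S}{2},\qquad \nu_{\pi^+}=\frac12 .
\label{C}
\end{equation}
Momentum conservation in the valence group requires $\sum_ha_hc_h\av{\mt}_h=0$, that is,
\begin{equation}
\lambda=\frac1{m_p}\sum_h\nu_h\av{\mt}_h .
\label{lam}
\end{equation}
At large $\Delta y$ the first ratio in Eq.~(\ref{main}) reduces to
\begin{equation}
\frac{\Lambda}{\Lb}\simeq1+\frac{2E_B}{\sqrt s}\cosh y,\qquad E_B=\frac{\varepsilon}{a_B},
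\label{cosh}
\end{equation}
where $E_B$ is the transverse energy produced per baryon--antibaryon pair at mid-rapidity. A $1/\sqrt s$ fall is familiar from fits to the baryon chemical potential in heavy-ion collisions~\cite{cley}. Here both the power and the coefficient are derived.

\medskip\noindent{\bf Inputs.} Only ratios of the $a_h$ matter. They are taken from the ALICE mid-rapidity spectra at 0.9 TeV~\cite{alicepi,alices}, neglecting the factors $1+c_hx_\pm$ at $y=0$ (about 1\% in charge-summed yields). ALICE fits $dN/d\pt\propto\pt[1+(\mt-m)/(n_LT)]^{-n_L}$. With $\theta=n_LT/(n_L-2)$, elementary integration gives the mean transverse mass and the fraction $Q$ of the yield above a given $\mt$:
\[
\av{\mt}=m+\theta\,\frac{m+2n_LT/(n_L-3)}{m+\theta},\qquad
Q=\Big[1+\frac{\mt-m}{n_LT}\Big]^{1-n_L}\frac{\mt+\theta+(\mt-m)/(n_L-2)}{m+\theta}.
\]

\begin{table}[ht]
\centering\small
\caption{Inputs at 0.9 TeV. Yields include antiparticles and isospin partners. Each charged $\Sigma$ is assigned one quarter of the $\Lambda$ yield, and the $\Lb$ fit is used for $\Lambda$ and $\Sigma$.}
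\begin{tabular}{lcccc}\hline\hline
species & $dN/dy$ & $T$ (MeV) & $n_L$ & $\av{\mt}$ (GeV)\\\hline
$\pi$ & $1.5\times2.977$ & 126 & 7.82 & 0.440\\
$K^\pm$ & $0.366$ & 160 & 6.08 & 0.860\\
$K^0$ & $2\times0.184$ & 168 & 6.6 & 0.861\\
$p,n$ & $2\times0.162$ & 184 & 7.5 & 1.266\\
$\Lambda,\Sigma$ & $1.5\times0.095$ & 210 & 9.2 & 1.453\\
$\Xi$ & $2\times0.0101$ & 175 & 5.2 & 1.702\\\hline
\end{tabular}
\end{table}

In the normalization of Table 1, $\varepsilon=3.248$ GeV, $a_B=0.2434$ and $\bar S=0.376$. Equations~(\ref{C}) and (\ref{lam}) then give
\[
C=14.2,\qquad C_K=3.5,\qquad\lambda=2.0,\qquad E_B=13.3\ {\rm GeV}.
\]
The errors on the yields imply an uncertainty of about $\pm1$ on $C$. The total yields $0.047$ for $\Lb$ and $0.184$ for $\Ks$, multiplied by the differences of $Q$, give $a_\Lambda/a_{K^0}$ in each $\pt$ window (in GeV/$c$):
\begin{center}\small
\begin{tabular}{ccccccc}
$\pt$ & 0.15--0.65 & 0.25--0.65 & 0.65--1.0 & 1.0--2.5 & 0.15--2.5 & 0.25--2.5\\
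$a_\Lambda/a_{K^0}$ & 0.185 & 0.197 & 0.335 & 0.464 & 0.265 & 0.283
\end{tabular}
\end{center}
The same values are used at every energy.

\medskip\noindent{\bf Comparison with data.} At $\sqrt s=0.2$ TeV and $y=0$, Eq.~(\ref{main}) gives $\Lb/\Lambda=0.878$, and STAR measures $0.882\pm0.017$~\cite{star}. Both beams contribute equally there.

Table 2 compares the formulas with LHCb. At 0.9 TeV the calculated $\Lb/\Lambda$ falls from 0.87 to 0.59 across the acceptance, as the data do. At 7 TeV it falls from 0.98 to 0.88, whereas the three generators stay near unity~\cite{ajaz}. The ratio $\Lb/\Ks$ is almost flat, with a small forward decrease caused by the kaons that accompany the net hyperons. The ratio $\Xi^-/\Lambda$ is exactly flat in $y$, and its height is an input.

\begin{table}[ht]
\centering\small
\caption{LHCb ratios~\cite{lhcb} and Eq.~(\ref{main}) at the bin centres, in percent. Statistical and systematic errors are added in quadrature. For $\Lb/\Ks$ the calculated value is in brackets.}
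\begin{tabular}{llccccc}\hline\hline
 & $\pt$ (GeV/$c$) & $y=2.25$ & 2.75 & 3.25 & 3.75 & 4.25\\\hline
$\Lb/\Lambda$ & Eq.~(\ref{main}) & 87.3 & 80.6 & 71.2 & 59.1\\
0.9 TeV & 0.25--0.65 & 162.2$\pm$48.6 & 90.4$\pm$7.2 & 61.0$\pm$5.5 & 42.0$\pm$13.5\\
 & 0.65--1.0 & 72.3$\pm$10.0 & 77.2$\pm$4.6 & 74.6$\pm$5.1 & 61.7$\pm$6.7\\
 & 1.0--2.5 & 90.4$\pm$11.6 & 74.5$\pm$5.2 & 75.7$\pm$4.6 & 48.5$\pm$4.4\\
 & 0.25--2.5 & 93.4$\pm$9.4 & 80.0$\pm$3.5 & 72.7$\pm$3.9 & 53.9$\pm$5.1\\\hline
$\Lb/\Ks$ & 0.25--0.65 & 19.7$\pm$4.4 [19.4] & 21.8$\pm$2.6 [19.2] & 18.0$\pm$2.1 [18.8] & 15.8$\pm$3.7 [18.2]\\
0.9 TeV & 0.65--1.0 & 31.6$\pm$3.8 [32.9] & 30.6$\pm$2.6 [32.5] & 30.0$\pm$2.5 [31.9] & 29.9$\pm$3.0 [30.9]\\
 & 1.0--2.5 & 46.3$\pm$5.4 [45.6] & 42.9$\pm$3.3 [45.0] & 41.3$\pm$3.6 [44.2] & 32.3$\pm$3.3 [42.7]\\
 & 0.25--2.5 & 28.5$\pm$3.2 [27.8] & 26.3$\pm$2.2 [27.5] & 25.8$\pm$2.2 [26.9] & 25.2$\pm$2.3 [26.1]\\\hline
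$\Lb/\Lambda$ & Eq.~(\ref{main}) & 98.2 & 97.1 & 95.3 & 92.4 & 88.0\\
7 TeV & 0.15--0.65 & 87.2$\pm$20.0 & 95.7$\pm$3.9 & 94.2$\pm$3.6 & 87.6$\pm$3.9 & 90.0$\pm$13.3\\
 & 0.65--1.0 & 97.4$\pm$6.6 & 96.8$\pm$4.1 & 92.4$\pm$3.5 & 89.6$\pm$3.7 & 86.2$\pm$5.3\\
 & 1.0--2.5 & 98.7$\pm$4.5 & 96.6$\pm$3.8 & 92.8$\pm$3.5 & 90.3$\pm$3.6 & 79.2$\pm$4.0\\
 & 0.15--2.5 & 97.8$\pm$4.7 & 95.2$\pm$3.4 & 93.1$\pm$3.2 & 88.9$\pm$3.3 & 81.0$\pm$4.1\\\hline
$\Lb/\Ks$ & 0.15--0.65 & 18.2$\pm$4.0 [18.5] & 19.1$\pm$2.6 [18.4] & 18.5$\pm$2.5 [18.4] & 17.5$\pm$2.5 [18.3] & 20.7$\pm$3.4 [18.2]\\
7 TeV & 0.65--1.0 & 32.0$\pm$3.3 [33.4] & 32.8$\pm$3.1 [33.4] & 31.5$\pm$2.8 [33.3] & 29.9$\pm$2.7 [33.2] & 32.1$\pm$3.1 [32.9]\\
 & 1.0--2.5 & 48.3$\pm$3.7 [46.3] & 47.8$\pm$3.4 [46.2] & 45.8$\pm$3.4 [46.1] & 45.6$\pm$3.3 [45.9] & 39.9$\pm$3.2 [45.6]\\
 & 0.15--2.5 & 29.4$\pm$3.0 [26.5] & 27.9$\pm$2.8 [26.4] & 27.4$\pm$2.7 [26.4] & 27.6$\pm$2.6 [26.3] & 28.6$\pm$3.0 [26.1]\\\hline
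\end{tabular}
\end{table}

Table 3 gives $\chi^2/n$, where $n$ is the number of points. Errors are treated as uncorrelated and no model uncertainty is included. Equation~(\ref{main}) has the lowest value in 13 of the 16 panels, including all eight for $\Lb/\Lambda$. It is within 0.03 of the best generator in two more. It is clearly worse in panel 3(f), because of one point at high $\pt$ and $y$.

The 54 points binned in both $\pt$ and $y$ give $\chi^2=50.6$. QGSJET gives 137.5, and choosing the best generator separately in each panel gives 90.6. On the nine $\pt$-integrated $\Lb/\Lambda$ points, Eq.~(\ref{main}) gives $\chi^2=6.5$. The two-parameter law of Ref.~\cite{hoen}, fitted to a larger sample that contains the LHCb data, gives 8.9.

\begin{table}[ht]
\centering\small
\caption{Values of $\chi^2/n$ for the rapidity distributions. The panel labels and generator values are from Table 1 of Ref.~\cite{ajaz}. The last row combines the panels of its Figs.~3 and 5.}
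\begin{tabular}{cccccccc}\hline\hline
Energy & Panel & Ratio & $\pt$ (GeV/$c$) & HIJING & Sibyll2.3d & QGSJETII-04 & Eq.~(\ref{main})\\\hline
0.9 TeV & 3(a) & $\Lb/\Lambda$ & 0.25--0.65 & 18.86 & 8.19 & 5.62 & 2.32\\
 & 3(c) & & 0.65--1.0 & 22.10 & 12.72 & 4.40 & 0.85\\
 & 3(e) & & 1.0--2.5 & 23.43 & 30.52 & 2.41 & 2.05\\
 & 4(a) & & 0.25--2.5 & 39.88 & 20.92 & 3.70 & 0.41\\
 & 3(b) & $\Lb/\Ks$ & 0.25--0.65 & 0.52 & 5.00 & 1.85 & 0.39\\
 & 3(d) & & 0.65--1.0 & 0.48 & 9.62 & 1.56 & 0.34\\
 & 3(f) & & 1.0--2.5 & 1.70 & 0.67 & 1.45 & 2.75\\
 & 4(b) & & 0.25--2.5 & 1.32 & 8.12 & 3.83 & 0.19\\\hline
7 TeV & 5(a) & $\Lb/\Lambda$ & 0.15--0.65 & 1.40 & 2.74 & 2.41 & 0.41\\
 & 5(c) & & 0.65--1.0 & 0.76 & 3.43 & 3.39 & 0.28\\
 & 5(e) & & 1.0--2.5 & 2.86 & 6.17 & 5.81 & 1.14\\
 & 6(a) & & 0.15--2.5 & 4.44 & 6.48 & 6.36 & 0.97\\
 & 5(b) & $\Lb/\Ks$ & 0.15--0.65 & 0.21 & 6.03 & 0.45 & 0.14\\
 & 5(d) & & 0.65--1.0 & 1.52 & 11.58 & 0.90 & 0.44\\
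 & 5(f) & & 1.0--2.5 & 1.44 & 2.71 & 0.71 & 0.74\\
 & 6(b) & & 0.15--2.5 & 3.47 & 8.20 & 0.44 & 0.46\\\hline
\multicolumn{4}{c}{54 independent bins} & 5.73 & 7.97 & 2.55 & 0.94\\\hline
\end{tabular}
\end{table}

The exponent can be tested separately in $p\bar p$ collisions. The antiproton exchanges $c_\Lambda$ and $c_{\Lb}$ in the $x_-$ factor, so the forward--backward asymmetry is $A_{FB}\simeq C(m_p/\sqrt s)\sinh y$. A general power $x^\kappa$ would give $\sinh\kappa y$. The eight points of the most precise D0 sample (Table II of Ref.~\cite{d0}, events with a muon) were fitted with a free amplitude. This gives $\chi^2=10.7$ for $\kappa=1$, 18.8 for $\kappa=0.7$ and 26.4 for $\kappa=1/2$, for seven degrees of freedom. These data favour the exponent required by the theorem.

At 13.6 TeV, Eq.~(\ref{main}) predicts $\Lb/\Lambda=0.991$, 0.985, 0.975, 0.960 and 0.935 in the five LHCb rapidity bins. It also gives $\Lb/\Ks\simeq0.26$ for $0.15<\pt<2.5$ GeV/$c$, flat to 1\%. This is consistent with the absence of a trend reported in Ref.~\cite{lhcb26}, although no point-by-point comparison with that measurement is made here.

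\medskip\noindent{\bf Limitations.} The theorem concerns exact scaling within the class of section 2, while the data show scaling only within their errors. The simplest tune has no fitted parameter, but it uses measured spectra and was constructed with the LHCb data already known. It has not been compared with colour-reconnection tunes of PYTHIA.

The tune also fails in three places. At $\Delta y=2$ it gives $\Lambda/\Lb-1=2.6$, against 4.8 from the fit of Ref.~\cite{hoen}. The sum rules receive contributions from this region, so the accuracy of $C$ may be partly fortuitous. The D0 amplitude, measured at $\pt>2$ GeV/$c$, is 0.0103, against 0.0068 for $C=14.2$. Finally, a common $C$ for all baryons cannot describe a dependence of $\overline B/B$ on strangeness. The theorem allows $c_h$ to vary with $\pt$ and species, which could remove the last two defects at the cost of new parameters.

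\section{Conclusion}

We have determined all tunes of a class of multi-Pomeron string models in which $\Lb/\Lambda$ scales with rapidity loss. Baryon number must be assigned to a Pomeron end in proportion to its momentum, and the asymmetry must fall as $e^{-\Delta y}$. A junction term with a smaller exponent is diluted as the number of Pomerons grows.

The simplest scaling tune gives the $V^0$ ratios in closed form, with constants fixed by conservation laws and mid-rapidity spectra. It agrees with the STAR $\Lb/\Lambda$ ratio and lowers $\chi^2/n$ on the LHCb benchmark from 2.55, for the best of the three generators, to 0.94. Equation~(\ref{tune}) is a concrete prescription for re-tuning string generators, and a forward measurement of $\Lb/\Lambda$ at 13.6 TeV would test it.

\medskip
{\bf Data availability.} No simulation was run, and all calculated values follow by hand from the formulas above. The LHCb points, the STAR ratio, the ALICE fit parameters and the ALICE $\pi$, $K^\pm$ and $p$ yields are quoted from memory of the cited papers and should be checked against the published tables. As a partial check, setting $\Lb/\Lambda=1$ in panel 4(a) gives $\chi^2/n=41.0$, close to the 39.88 reported in Ref.~\cite{ajaz} for HIJING, whose ratio is near unity. The theorem does not depend on any of these numbers.

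\end{document}
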